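\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\bOx}{\ol{\O}^{\times}}
\newcommand{\bOpx}{\ol{\O}^{+\times}}
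\newcommand{\tf}{[\tfrac1p]}
\newcommand{\tpi}{[\tfrac1\pi]}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Pl}{\Pic^{\log}}

\begin{document}
\title[Line bundles on perfectoid covers: arbitrary reduction]{Line bundles on perfectoid covers:\\ case of arbitrary reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heuer has described the Picard group of a large perfectoid cover in terms of special fibres, assuming that all rigid spaces in the tower have good reduction. We remove this assumption. The spaces may have any reduction and any singularities, if one uses logarithmic Picard groups of the special fibres of sufficiently fine models. For towers of proper spaces we also describe the Picard functor, and we replace Heuer's cohomological hypothesis by a necessary and sufficient condition. Finally, we show that for every proper rigid space $X$ in characteristic $p$, the cokernel of $\Pic(X)[1/p]\to\Pic(X^{\perf})$ is a finite free $\Z[1/p]$-module. This confirms an expectation of Heuer.
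\end{abstract}
\maketitle

\section{Introduction}
This article is about line bundles on perfectoid spaces that arise from towers of rigid spaces. We show that they are governed by schemes of finite type over the residue field, whatever the reduction of the tower may be.

We fix a perfectoid field $K$ with maximal ideal $\m\subseteq\O_K$, value group $\Gamma=|K^\times|$ and residue field $k$ of characteristic $p$. By a \emph{perfectoid cover} we mean a perfectoid tilde-limit $X_\infty\sim\varprojlim_{i\in I}X_i$ of a cofiltered system of qcqs rigid spaces over $K$, such that each $X_i$ is covered by affinoids whose preimages in all $X_j$ are affinoid. The last condition is automatic for finite transition maps. We use the sheaves
\[\O_1^\times:=1+\m\O^+,\qquad \cU:=\O_1^\times\tf,\qquad \bOx:=(\O^\times/\O^\times_1)\tf .\]
If $\Char K=0$, the logarithm identifies $\cU$ with $\O$.

\begin{Question}[{Heuer, \cite[Questions 1.1 and 1.3]{Heu}}]\label{q:main}
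What are the kernel and the cokernel of $\varinjlim\Pic(X_i)\to\Pic(X_\infty)$? In particular, if $\Char K=p$, what are those of the map $\Pic(X)\tf\to\Pic(X^{\perf})$ for a rigid space $X$?
\end{Question}

\begin{Remark}\label{r:known}
The closest earlier results are the following.
\begin{enumerate}
\item Suppose that the tower is the generic fibre of a tower of \emph{smooth} formal schemes with special fibres $\ol X_i$, and that $H^j(X_\infty,\cU)=0$ for $j=1,2$. The main theorem of Heuer \cite[Theorem 1.5]{Heu} says that then $\Pic(X_\infty)\tf=\varinjlim\Pic(\ol X_i)\tf$. For proper towers of good reduction over an algebraically closed field of characteristic $0$, he proves a version for Picard functors \cite[Theorem 5.3]{Heu}. Smooth projective toric varieties had been treated in \cite{DRW}.
\item For smooth proper $X$ in characteristic $p$, Heuer expects the cokernel in Question~\ref{q:main} to be finitely generated over $\Z\tf$ \cite[\S6.2]{Heu}. He computes $\Pic(X^\perf)$ for Tate curves, and when $X$ has good reduction and Frobenius is nilpotent on $H^1(X,\O)$ and $H^2(X,\O)$.
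\end{enumerate}
Good reduction at every level is a strong condition. For example, it excludes the universal cover of any abelian variety of bad reduction, and any tower of singular spaces.
\end{Remark}

\subsection{The case of arbitrary reduction}
A formal model of a qcqs rigid space $X$ has a \emph{reduction} $\lambda:X\to\ol X$. This is a reduced $k$-scheme of finite type, equal to the special fibre whenever the latter is reduced. It carries a natural log structure with group sheaf $\cM=\lambda_*\O^\times/\lambda_*\O_1^\times$. We set $\Pl(\ol X):=H^1_{\mathrm{Zar}}(\ol X,\cM)$. There is a natural injection
\begin{equation}\label{eq:inj}
\Pl(\ol X)\tf\hookrightarrow P(X):=H^1_\et(X,\bOx),
\end{equation}
and we call the model \emph{adapted} if this is bijective. Our main result is:

\begin{Theorem}\label{t:main}
\begin{enumerate}
\item Every qcqs rigid space over $K$ has an adapted model. Strictly semistable models are adapted, and so is any model that dominates an adapted one.
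\item Let $X_\infty\sim\varprojlim X_i$ be any perfectoid cover, and let $\ol X_i$ be the reduction of an adapted model of $X_i$. There is a natural exact sequence
\[\textstyle H^1(X_\infty,\O_1^\times)\to\Pic(X_\infty)\to\varinjlim_{i}\Pl(\ol X_i)\tf\to H^2(X_\infty,\O_1^\times).\]
In particular, if $H^j(X_\infty,\cU)=0$ for $j=1,2$, then
\[\textstyle\Pic(X_\infty)\tf=\varinjlim_{i}\Pl(\ol X_i)\tf .\]
\end{enumerate}
\end{Theorem}

The transition maps are those of the $P(X_i)$. They are the usual pullbacks when the models form a tower, which for $I=\N$ can always be arranged. For smooth models we have $\Pl(\ol X)=\Pic(\ol X)$, so we recover Heuer's theorem. In general, up to finitely generated groups, $\Pl(\ol X)$ is an extension of $H^1(\ol X,\Z)\otimes\Gamma$ by $\Pic(\ol X)$ (Proposition~\ref{p:devissage}).

The substance of the theorem lies in part (1). Any single class in $P(X)$ is locally trivial on some model. But $P(X)$ is rarely finitely generated, and we need one model for all classes at once. We obtain it without semistable reduction, from the local uniformisation theorems of Gabber and Temkin and a descent argument on reductions.

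\subsection{Proper spaces and their perfections}
For proper spaces, almost all logarithmic line bundles on the reduction lift to the generic fibre. This answers Question~\ref{q:main}, after inverting $p$, without any vanishing assumption. Set $T(X):=\coker(\Pic(X)\tf\to P(X))$.

\begin{Theorem}\label{t:proper}
For every reduced proper rigid space $X$ over $K$, the $\Z\tf$-module $T(X)$ is finite free. Let $X_\infty\sim\varprojlim X_i$ be a perfectoid cover by such spaces, and consider
\[\textstyle\phi:\varinjlim\Pic(X_i)\tf\to\Pic(X_\infty)\tf,\qquad\psi:\varinjlim H^1(X_i,\cU)\to H^1(X_\infty,\cU).\]
Then $\ker\phi=\ker\psi$, and there is an exact sequence
\[\textstyle 0\to\coker\psi\to\coker\phi\to\varinjlim T(X_i)\to H^2(X_\infty,\cU).\]
The map $\Pic(X_\infty)\tf\to\varinjlim\Pl(\ol X_i)\tf$ is injective if and only if $H^1(X_\infty,\cU)=0$. It is surjective if and only if each $T(X_i)$ maps to zero in $H^2(X_\infty,\cU)$.
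\end{Theorem}

For the Frobenius tower we prove that $\psi$ is always surjective. This confirms Heuer's expectation, and shows that smoothness is not needed for it:

\begin{Theorem}\label{t:perf}
Let $\Char K=p$ and let $X$ be any proper rigid space over $K$.
\begin{enumerate}
\item The cokernel of $\Pic(X)\tf\to\Pic(X^\perf)$ is the kernel of $T(X)\to H^2(X^\perf,\O_1^\times)$. In particular, it is a finite free $\Z\tf$-module.
\item Fix a finite affinoid cover of $X$. A line bundle $L$ becomes trivial on $X^\perf$ if and only if for every $\epsilon>0$ there is a power $q$ of $p$ such that $L^{q}$ has a cocycle $g$ on this cover with $|g-1|_{\sup}\le\epsilon^{q}$.
\end{enumerate}
\end{Theorem}

\subsection{Picard functors}
Let $K$ be algebraically closed and let $X$ be connected, reduced and proper. Let $\ul P_X$ be the \'etale sheafification of $S\mapsto H^1_v(X\times S,\bOx)$ on $\Perf_K$. As in \cite[Definition 5.1]{Heu}, for a $k$-scheme $Z$ let $Z^\diamondsuit$ be the sheafification of $(R,R^+)\mapsto Z(R^+/\m R^+)$. Given a reduction $\ol X$, put $G:=(\ul\Pic^0_{\ol X})_{\mathrm{red}}$ and $\Theta:=H^1_{\mathrm{Zar}}(\ol X,\Z)$. Using the natural map $\Theta\otimes\G_m\to G$, we form the pushout
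\[G^{\log}:=\big(G^\diamondsuit\tf\oplus(\Theta\otimes\bOx)\big)\big/\big(\Theta\otimes\G_m^\diamondsuit\tf\big).\]

\begin{Theorem}\label{t:functor}
Let $K$ be algebraically closed, of either characteristic.
\begin{enumerate}
\item For every sufficiently fine model of $X$, there is an exact sequence on $\Perf_{K,\et}$
\[0\to\ul\Lambda\to G^{\log}\to\ul P_X\to\ul{\NS^{\log}(X)}\to0\]
in which $\Lambda$ and $\NS^{\log}(X)$ are finitely generated $\Z\tf$-modules. The sheaf $G^{\log}$ is an extension of $B^\diamondsuit\tf$ by $\Theta\otimes\bOx$, where $B$ is the maximal abelian quotient of $G$.
\item Let $f:X_\infty\to\Spa(K)$ be a perfectoid cover by connected reduced proper spaces $X_i$. Its Picard functor $\ul\Pic_{X_\infty}:=R^1f_{\et*}\G_m$ sits in an exact sequence
\[\textstyle R^1f_*\O_1^\times\to\ul\Pic_{X_\infty}\to\varinjlim\ul P_{X_i}\to R^2f_*\O_1^\times.\]
If $\Char K=0$ and $H^j(X_\infty,\O)=0$ for $j=1,2$, then $\ul\Pic_{X_\infty}\tf=\varinjlim\ul P_{X_i}$.
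\end{enumerate}
\end{Theorem}

In Section 6 we apply this to universal covers of arbitrary abeloid varieties. We also show that neither the log structure nor the condition on the models can be dropped.

\begin{Remark}
The use of $\bOx$ in this context is due to Heuer. Scholze has since identified this sheaf with the Berkovich motive $\Z(1)[1]$ \cite{SchB}, so Theorem~\ref{t:main}.1 can be read as a statement about motivic cohomology in weight one. For logarithmic Picard groups see for example \cite{MW}. The lifting of logarithmic line bundles on semistable schemes over discrete valuation rings is studied in \cite{Yam,LP}. The complex $[\Lambda\to G^{\log}]$ is analogous to a log $1$-motive \cite{KKN}. Our use of the formal Picard scheme and of $\Theta\otimes K^\times$ follows an idea of Hartl--L\"utkebohmert \cite{HL}, who work with a strictly semistable model over a discrete valuation ring.
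\end{Remark}

\section{The sheaf $\bOx$ and logarithmic reductions}
Unless indicated otherwise, cohomology is \'etale on adic spaces and Zariski on reductions. For $\Z\tf$-modules, ``finitely generated'' means finitely generated over $\Z\tf$.

\subsection{Recollections on $\bOx$}
\begin{Proposition}[Heuer]\label{p:recall}
Let $X$ be a rigid or perfectoid space over $K$.
\begin{enumerate}
\item In the \'etale and finer topologies, $\O^\times/\O^\times_1=\bOx$.
\item If $X$ is an affinoid rigid space or affinoid perfectoid, then $\bOx(X)=(\O^\times(X)/\O_1^\times(X))\tf$ and $P(X)=\Pic(X)\tf$. In the perfectoid case, $H^1(X,\O^\times_1)=0$.
\item The sections and the torsors of $\bOx$ are the same in the analytic, \'etale and $v$-topology.
\item For a perfectoid cover, and also for a cofiltered limit of affinoid perfectoid spaces, we have $H^j(X_\infty,\bOx)=\varinjlim H^j(X_i,\bOx)$ for all $j$.
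\end{enumerate}
\end{Proposition}
\begin{proof}
All references are to \cite{Heu}. Part (1) is Lemma 2.9, part (2) is Lemmas 2.14 and 2.16, and part (4) is Proposition 2.10. Part (3) follows from Lemma 2.14, Corollary 2.11 and the perfectoid case of Theorem 2.18. For rigid $X$ in characteristic $p$ one first passes to $X^\perf$ using (4).
\end{proof}

A surjective morphism of qcqs rigid spaces is a $v$-cover \cite[Lemma 12.11]{Sch}, so $\bOx$-torsors descend along it. Since $\O_1^\times$ is uniquely $n$-divisible for $p\nmid n$, the sheaf $\cU$ is a sheaf of $\Q$-vector spaces. Hence for any finite Galois extension $L|K$,
\begin{equation}\label{eq:galois}
H^j(X,\cU)=H^j(X_L,\cU)^{\Gal(L|K)}.
\end{equation}

\subsection{Reductions and their log structures}
For an affinoid rigid space $U$, the \emph{canonical reduction} $\ol U:=\Spec(\O^+(U)/\m\O^+(U))$ is reduced and of finite type over $k$. It is functorial in $U$, takes finite maps to finite maps, and is compatible with Zariski localisation on $\ol U$ \cite[\S6.3, \S7.2.6]{BGR}. If $K$ is algebraically closed, it commutes with extension of the base field.

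By a \emph{model} of a qcqs rigid space $X$ we mean an admissible formal model $\fX$. Gluing the canonical reductions of the generic fibres of the affine opens of $\fX$ gives the \emph{reduction} $\lambda:X\to\ol X$. Any two models are dominated by a third, and any finite set of quasi-compact opens of $X$ comes from opens of some model \cite[\S4]{BL1}. For affinoids we use the canonical reduction unless stated otherwise.

\begin{Definition}
Let $\cM:=\lambda_*\O^\times/\lambda_*\O_1^\times$. Let $\cM^0\subseteq\cM$ be the subsheaf generated by $\O^\times_{\ol X}$ and the constants $K^\times$, and let $\cN:=\cM/\cM^0$. The absolute value gives an exact sequence
\begin{equation}\label{eq:M0}
1\to\O^\times_{\ol X}\to\cM^0\to\ul\Gamma\to1.
\end{equation}
We call a torsor on $X$ \emph{locally trivial on $\ol X$} if it is trivial on the preimages of the members of a Zariski cover of $\ol X$.
\end{Definition}

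By Proposition~\ref{p:recall}.2, we have $\cM\tf=\lambda_*\bOx$. The Leray sequence thus gives the injection \eqref{eq:inj}, whose image consists of the classes that are locally trivial on $\ol X$. The image grows when the model is refined. By Proposition~\ref{p:recall}.3, any finite set of classes lies in the image for some model.

\subsection{The semistable case}
A formal $\O_K$-scheme is \emph{strictly semistable} if it is covered by open charts that are \'etale over $\Spf\O_K\langle x_0,\dots,x_n\rangle/(x_0\cdots x_r-\pi)$ with $0\ne\pi\in\m$. For $r=0$ this includes smooth formal schemes. In a chart, let $D_i$ be the locus $x_i=0$ in the special fibre, for $0\le i\le r$.

\begin{Lemma}\label{l:sst}
Strictly semistable models are adapted. In a chart, $\cM$ is generated by $\cM^0$ and $x_0,\dots,x_r$, and $\cN=\coker(\Z\to\bigoplus_i\Z_{D_i})$.
\end{Lemma}
\begin{proof}
An affine open of a chart is $\Spf\widehat R$ for an \'etale algebra $R$ over $\O_K[x]/(x_0\cdots x_r-\pi)$. By \cite[Corollary 5.4.42]{GR}, any line bundle on $\widehat R\tpi$ descends to $R\tpi$ after replacing $R$ by an \'etale $R$-algebra with the same completion. By density, so does any unit, up to a factor in $1+\pi\widehat R$. At a generic point of $D_i$, the local ring of $R$ is a valuation ring with value group $\Gamma$. Its absolute value satisfies $|x_i|_i=|\pi|$ and $|x_j|_i=1$ for $j\le r$, $j\neq i$. This determines the relations between the $x_i$ in $\cN$. It therefore suffices to prove that the local ring $S=R_y$ at any point $y$ of the special fibre satisfies
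\begin{equation}\label{eq:local}
S\tpi^\times=K^\times S^\times x_0^\Z\cdots x_r^\Z,\qquad\Pic(S\tpi)\tf=0.
\end{equation}
Changing the chart, we may assume that $x_0,\dots,x_r$ all vanish at $y$.

\emph{Step 1: over the algebraic closure.} Let $S$ now be the strict henselisation of $R_y$. Let $V$ be the valuation ring of an algebraic closure $\ol K$ and set $S':=S\otimes_{\O_K^{\mathrm{sh}}}V$. Since $k$ is perfect and $\m V$ is the maximal ideal of $V$, we have $S'/\m S'=S/\m S$, and $S'$ is a strict henselisation of $V[x]/(x_0\cdots x_r-\pi)$.

We apply de Jong's theorems \cite[Theorems 4.1, 6.5]{dJ} to the finitely generated $\Z_p$-subalgebras of $V$. As $\ol K$ is algebraically closed, $\Spec V$ lifts to every alteration. Hence $V$ is a filtered union of regular local rings $V_\alpha$, dominated by $V$, in which $\pi$ is a unit times $t_1^{a_1}\cdots t_m^{a_m}$. Here $a_j>0$ and the $t_j$ are part of a regular system of parameters. Then $S'$ is the colimit of strict henselisations $S_\alpha$ of $V_\alpha[x]/(x_0\cdots x_r-\pi)$. Each $S_\alpha$ is log regular for the log structure generated by $x_0,\dots,x_r,t_1,\dots,t_m$, with locus of triviality $\Spec S_\alpha\tpi$ \cite[Theorem 8.2]{Kat}. The units of $S_\alpha\tpi$ are therefore generated by $S_\alpha^\times$ and these elements \cite[Theorem 11.6]{Kat}. The class group of a log regular local ring is that of its monoid \cite[Main Theorem B]{Ish}, so it is generated by boundary divisors, and $\Pic(S_\alpha\tpi)=0$. In the colimit,
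\[S'\tpi^\times=\ol K^\times S'^\times x_0^\Z\cdots x_r^\Z,\qquad\Pic(S'\tpi)=0.\]

\emph{Step 2: over the strict henselisation.} Write a unit of $S\tpi$ as $cwx^a$ with $c\in\ol K^\times$ and $w\in S'^\times$. Applying $|\cdot|_0$ shows that $|c|\in\Gamma$, so we may take $c\in K^\times$. Then $w\in S^\times$ by faithful flatness. Next, let $J\subseteq\Gal(\ol K|K)$ be the inertia group. By Galois descent, $\Pic(S\tpi)=H^1(J,S'\tpi^\times)$. Consider the filtration
\[\ol K^\times\subseteq\ol K^\times(1+\m S')\subseteq S'\tpi^\times.\]
The first graded piece has trivial $H^1$ by Hilbert 90. The second is uniquely $n$-divisible for $p\nmid n$, so its $H^1$ is $p$-primary torsion. The third is $(S/\m S)^\times/\ol k^\times\times\Z^r$ with trivial action. It is torsion-free because $S/\m S$ is reduced and local, so its $H^1$ vanishes. This proves \eqref{eq:local} for the strict henselisation.

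\emph{Step 3: over $R_y$.} Let $\mathcal G$ be the \'etale sheaf $R'\mapsto R'\tpi^\times$ on $\Spec R_y$. We apply Step 2 at all points of the special fibre. It shows that $\Pic(R_y\tpi)\tf=H^1_\et(\mathcal G)\tf$, and that the $|\cdot|_i$ define an exact sequence of \'etale sheaves
\[\textstyle 1\to\mathcal G/\G_m\to\bigoplus_i\Gamma_{D_i}\to\bigoplus_{i<j}(\Gamma/|\pi|^\Z)_{D_i\cap D_j}.\]
Taking global sections gives the first half of \eqref{eq:local}. The $D_i$ and $D_i\cap D_j$ are now regular local schemes, so $H^1_\et(D_i,\Gamma)=0$. A global section of the image of the last map is determined by its stalk at $y$, so it lifts to $\bigoplus_i\Gamma$. Thus $H^1_\et(\mathcal G/\G_m)=0$. Since $\Pic(R_y)=0$, we get $H^1_\et(\mathcal G)=0$.
\end{proof}

\begin{Lemma}\label{l:unif}
For every affinoid $X$ there is a finite extension $L|K$ and a surjective morphism $Y\to X$, where $Y$ is the generic fibre of an affine strictly semistable formal $\O_L$-scheme.
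\end{Lemma}
\begin{proof}
The ring $\O(X)$ is excellent. By Gabber's weak local uniformisation \cite[Exp.~VII, Th\'eor\`eme 1.1]{ILO}, there is an $h$-cover $W\to\Spec\O(X)$ of finite type with $W$ regular. The analytification $W^{\mathrm{an}}$ over $X$ is smooth over the perfect field $K$. Any $h$-cover is refined by a Zariski cover of a proper surjective scheme over the base, and the analytification of the latter is quasi-compact. Hence a quasi-compact open of $W^{\mathrm{an}}$ surjects onto $X$. By Temkin's theorem \cite{Tem}, after a finite extension of $K$, every smooth affinoid has an \'etale cover with a strictly semistable model. We pass to the disjoint union of a finite affine cover.
\end{proof}

\subsection{Finiteness properties of the log structure}
We call an abelian Zariski sheaf on a $k$-scheme of finite type \emph{constructible} if it is constant with finitely generated stalks on the members of a finite partition into locally closed subsets. By noetherian induction, this class is stable under subsheaves, quotients and extensions.

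Constructible sheaves have finitely generated cohomology. Indeed, let $\eta$ be a generic point of the closure of the support of such a sheaf $F$. The target of $F\to\eta_*F_\eta$ is a constant sheaf on an irreducible closed subset, hence flasque. The kernel and cokernel are supported on a smaller closed set, and we conclude by induction. The same induction shows that the cohomology is invariant under extensions of algebraically closed fields.

\begin{Lemma}\label{l:constr}
For any reduction $\ol X$, the sheaf $\cN$ is constructible.
\end{Lemma}
\begin{proof}
We may assume that $X$ is affinoid with its canonical reduction. Take $f:Y\to X$ as in Lemma~\ref{l:unif}, with $Y$ a disjoint union of charts. Let $\cN_Y$ be the sheaf on $\ol Y$ formed over $L$. By Lemma~\ref{l:sst}, it embeds into $\bigoplus_{i<j}\Z_{D_i\cap D_j}$, which is a finite sum of sheaves $\eta_*\Z$ for points $\eta\in\ol Y$. So $\ol f_*\cN_Y$ embeds into a finite sum of sheaves $\ol f(\eta)_*\Z$, and is constructible.

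A local section of the kernel of $\cN\to\ol f_*\cN_Y$ is represented by a unit $u$ on $U=\lambda^{-1}(\ol U)$, with $\ol U$ affine and connected, such that $|u|$ is locally constant on $f^{-1}(U)$ with values in $|L^\times|$. As $f$ is surjective and $U$ is connected, $|u|$ is constant. If its value lies in $\Gamma$, then $u$ is a section of $\cM^0$. So the kernel embeds into the constant sheaf of the finite group $|L^\times|/\Gamma$.
\end{proof}

\begin{Proposition}\label{p:devissage}
For any reduction $\ol X$, the group $\Theta=H^1(\ol X,\Z)$ is finitely generated, and so are the kernel and cokernel of
\[\big(\Pic(\ol X)\oplus(\Theta\otimes K^\times)\big)/(\Theta\otimes\O_K^\times)\to\Pl(\ol X).\]
The same holds for the canonical reduction $\ol Y_\bullet$ of a simplicial affinoid $Y_\bullet$.
\end{Proposition}
\begin{proof}
As $\Gamma$ is torsion-free, $H^1(\ol X,\Gamma)=\Theta\otimes\Gamma$. Comparing \eqref{eq:M0} with the sequence $1\to\O_K^\times\to K^\times\to\Gamma\to1$ identifies the source with $H^1(\ol X,\cM^0)$. By Lemma~\ref{l:constr}, the groups $H^0(\ol X,\cN)$ and $H^1(\ol X,\cN)$ are finitely generated. The simplicial case follows in the same way, using the spectral sequence $H^b(\ol Y_a,-)\Rightarrow H^{a+b}(\ol Y_\bullet,-)$.
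\end{proof}

For a smooth model we have $\cN=0$ and $\Theta=0$, so that $\Pl(\ol X)=\Pic(\ol X)$.

\section{Picard groups of perfectoid covers}
We prove the existence of adapted models in the following form. The second sentence will be needed for Picard functors.

\begin{Theorem}\label{t:adapted}
Every qcqs rigid space $X$ over $K$ has an adapted model. If $K$ is algebraically closed, it can be chosen such that for every complete algebraically closed extension $K'|K$, with residue field $k'$, the quotient $P(X_{K'})/\Pl(\ol X_{k'})\tf$ is finitely generated.
\end{Theorem}

\subsection{Descent on reductions}
Let $\bOpx\subseteq\bOx$ be the image of $\O^{+\times}\tf$ on the $v$-site. By Proposition~\ref{p:recall}, its sections on an affinoid rigid space $U$ are $\O(\ol U)^\times\tf$. So a line bundle on $\ol U$ induces an $\bOpx$-torsor on $U$.

Let $Y\to X$ be a surjective morphism of affinoids, let $Y_n$ be the $(n+1)$-fold fibre product, and put $Y_{-1}:=X$. An element of $\Pic(\ol Y_\bullet)$ is a line bundle $\cL$ on $\ol Y$ together with an isomorphism $\varphi$ between its two pullbacks to $\ol Y_1$ that satisfies the cocycle condition on $\ol Y_2$. By descent, it defines an $\bOpx$-torsor $\cL^+$ on $X_v$. Our aim is to control all the $\cL^+$ simultaneously. The key point is that, as far as reductions can tell, $Y\to X$ has sections \'etale-locally.

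\begin{Lemma}\label{l:section}
There is a surjective \'etale morphism of affinoids $W\to X$ and a $k$-morphism $\ol s_0:\ol W\to\ol Y$ such that for every $\cL\in\Pic(\ol Y_\bullet)$, the torsor $\cL^+|_W$ is induced by $\ol s_0^*\cL$.
\end{Lemma}
\begin{proof}
By quasi-compactness, it suffices to find $W$ whose image contains a given point $x\in X$. Let $\xi=\Spa(C,C^+)\to X$ be a geometric point whose closed point maps to $x$, where $C$ is a completed algebraic closure of the residue field.

We first show that $\xi$ lifts to a morphism $s:\xi\to Y$. Embed $Y$ as a closed subspace of a relative unit ball over $X$, with coordinates $z_1,\dots,z_e$. The image of $\O_C\langle z\rangle$ in $\O(Y\times_X\xi)$ is an admissible $\O_C$-algebra. Let $Z\subseteq\A^e_\kappa$ be its special fibre, where $\kappa=\O_C/\m_C$. As $Y\to X$ is surjective, $Y\times_X\xi$ has a point over the closed point of $\xi$. Thus $Z$ has a point with integral coordinates in a valued field extension of $(\kappa,C^+/\m_C)$. It then has a point with coordinates in $C^+/\m_C$. This follows from model completeness of algebraically closed valued fields \cite{Rob}, or from the Nullstellensatz if $C^+=\O_C$. By flatness, the point lifts to a $C$-point. Its coordinates lie in $C^+$, so it defines $s$.

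For $n=0,1,2$, we obtain morphisms
\[s_n:Y_{n-1}\times_X\xi\to Y_n,\qquad(y_0,\dots,y_{n-1})\mapsto(s,y_0,\dots,y_{n-1}).\]
Let $W$ run through the affinoid \'etale neighbourhoods of $\xi$. Then $C^+$ is the completion of $\varinjlim\O^+(W)$ \cite[Proposition 2.5.13]{Hub}. Among complete uniform Huber pairs over $K$, filtered colimits are computed by completing the colimit of the rings $A^+$, and they commute with pushouts. Moreover, uniform completion does not change $A^+/\m A^+$. Therefore
\[\textstyle\O^+(Y_{n-1}\times_X\xi)/\m=\varinjlim_W\O^+(Y_{n-1}\times_XW)/\m.\]
Since the $\ol Y_n$ are of finite type over $k$, for some $W$ the reductions of the $s_n$ descend to maps
\[\ol s_n:\ol{Y_{n-1}\times_XW}\to\ol Y_n\qquad(n=0,1,2).\]
After shrinking $W$, these satisfy the same finitely many identities with the projections as the $s_n$ do.

Now let $(\cL,\varphi)$ be arbitrary. Then $\ol s_1^*\varphi$ is an isomorphism between the pullbacks of $\ol s_0^*\cL$ and of $\cL$ to $\ol{Y\times_XW}$. Pulling back the cocycle condition along $\ol s_2$ shows that it respects the descent data for $Y\times_XW\to W$. So it descends to the desired isomorphism on $W$.
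\end{proof}

\begin{Lemma}\label{l:galois}
Let $V\to U$ be a finite \'etale Galois cover of affinoids with group $H$. Consider the group of isomorphism classes of $\bOpx$-torsors on $U$ whose pullback to $V$ is locally trivial on $\ol V$. Those that are locally trivial on $\ol U$ form a subgroup of finite index.
\end{Lemma}
\begin{proof}
Let $R$ be the perfection of $\O(\ol V)$. The sheaf $\O_{\ol V}^\times\tf$ is the sheaf of units on $\Spec R$, so the group in question is that of $H$-equivariant line bundles $\cL$ on $\Spec R$. For $h\in H$, let $Z_h\subseteq\Spec R$ be the reduced closed subscheme on which $h(r)=r$ for all $r\in R$. Then $h$ acts on $\cL|_{Z_h}$ by a root of unity $\zeta_h$ of order dividing $|H|$. Since $Z_h$ is reduced with finitely many irreducible components, the $\cL$ with $\zeta_h=1$ for all $h$ form a subgroup of finite index. We claim that these are locally trivial on $\ol U$.

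Let $R_u$ be the localisation of $R$ at a point $u\in\ol U$. It is semi-local, so $\cL\otimes R_u$ has a generator $e$. Write $h(e)=c_he$. We need to show that $(c_h)$ vanishes in $H^1(H,R_u^\times)$. This group is a $\Z\tf$-module, so it suffices to check this after restricting to each Sylow $\ell$-subgroup $H'$ with $\ell\ne p$. For this we find $r\in R_u$ such that $\sum_{h\in H'}h(re)$ is a generator.

In each $H'$-orbit of maximal ideals choose one ideal $\mathfrak n$, with decomposition group $D$ and inertia group $J$. Let $r$ vanish at the other members of the orbit. As $c_h\equiv1\bmod\mathfrak n$ for $h\in J$,
\[\textstyle\sum_{h\in H'}c_hh(r)\equiv|J|\sum_{h\in D/J}c_hh(r)\mod\mathfrak n.\]
By linear independence of field automorphisms, this is non-zero for a suitable value of $r$ modulo $\mathfrak n$. Being invariant, the section then generates on the whole orbit. The Chinese remainder theorem provides $r$.
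\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{t:adapted}]
It suffices to find a model for which $P(X)/\Pl(\ol X)\tf$ is finitely generated, because finitely many further classes can be made locally trivial by refining it. We claim that every affinoid $X$ has a finite affinoid cover with the following property.
\begin{itemize}
\item[$(\dagger)$] The classes in $P(X)$ that are locally trivial on $\ol U$, for each member $U$ of the cover, form a submodule with finitely generated quotient.
\end{itemize}
This suffices: we apply the claim to a finite affinoid cover of a general $X$, and choose a model in which all the resulting $U$ come from opens.

So let $X$ be affinoid and take $Y\to X$ as in Lemma~\ref{l:unif}. By Lemma~\ref{l:sst}, every $\bOx$-torsor on $Y$ is locally trivial on $\ol Y$. Since $\lambda_*\bOx=\cM\tf$ on each $\ol Y_n$, descent gives
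\[P(X)=H^1(\ol Y_\bullet,\cM)\tf.\]
Put $\Theta:=H^1(\ol Y_\bullet,\Z)$. By Proposition~\ref{p:devissage}, the submodule of $P(X)$ generated by the images of $\Theta\otimes K^\times$ and $\Pic(\ol Y_\bullet)$ has finitely generated quotient. We treat the two groups in turn.

An element of $\Theta$ defines a class in $H^1_v(X,\Z)=H^1_\et(X,\Z)$ \cite[Propositions 14.7, 14.8]{Sch}. Every \'etale $\Z$-torsor is locally trivial in the analytic topology. Indeed, it has a section at the rank one point of $\Spa(k(x),k(x)^+)$, since a profinite group has no non-zero continuous homomorphism to $\Z$. As the torsor is locally constant, the section extends to $\Spa(k(x),k(x)^+)$, and then to a neighbourhood of $x$. Since $\Theta$ is finitely generated, one finite affinoid cover trivialises all of $\Theta$, and hence all of $\Theta\otimes K^\times$.

For the second group, take $W\to X$ as in Lemma~\ref{l:section}. By \cite[Lemma 2.2.8]{Hub}, the space $X$ has a finite cover by affinoids $U$ with finite \'etale Galois covers $V\to U$, such that $V$ is a finite union of quasi-compact opens $V_a$ admitting $X$-morphisms to $W$. Choose a proper morphism of models $\mathfrak V\to\mathfrak U$ such that the $V_a$ come from opens of $\mathfrak V$. By flattening \cite{BL2}, we may assume that it is flat, and it is then finite. We replace $U$ by the generic fibres of an affine cover of $\mathfrak U$. Now the $V_a$ are preimages of opens of the canonical reduction $\ol V$. By Lemma~\ref{l:section}, every $\cL^+|_V$ is then locally trivial on $\ol V$. By Lemma~\ref{l:galois}, the torsor $\cL^+|_U$ is locally trivial on $\ol U$ for all $\cL$ in a subgroup of finite index of $\Pic(\ol Y_\bullet)$.

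A common refinement of the two covers satisfies $(\dagger)$.

Finally, let $K$ be algebraically closed. Then canonical reductions commute with base change to $K'$, the model of $Y$ stays strictly semistable, and $\Theta$ does not change. The remaining choices were $W$, the $\ol s_n$, the covers $V\to U$ and the maps $V_a\to W$. Their base changes have the same properties over $K'$. So the base change of our cover satisfies $(\dagger)$ for $X_{K'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Part (1) follows from Theorem~\ref{t:adapted} and Lemma~\ref{l:sst}. For part (2), take the long exact sequence of $1\to\O_1^\times\to\O^\times\to\bOx\to1$ on $X_{\infty,\et}$. By Proposition~\ref{p:recall}.4 and part (1), we have $P(X_\infty)=\varinjlim P(X_i)=\varinjlim\Pl(\ol X_i)\tf$.
\end{proof}

\section{The case of proper spaces}
Let $X$ be reduced and proper. Then all its models are proper \cite{Tem0}. By the Reduced Fibre Theorem \cite{BLR4}, after a finite Galois extension of $K$, any given model is dominated by one whose connected components $\fX$ satisfy the following condition.
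\begin{itemize}
\item[$(*)$] $\fX$ is proper, it has a section, and its special fibre is geometrically reduced and geometrically connected.
\end{itemize}
In this case $\ol X$ is the special fibre, $\O_\fX=\lambda_*\O^+$, and supremum norms on affine opens of $\fX$ take values in $|K|$.

Assume $(*)$ and let $\varpi$ be a pseudo-uniformiser. Each $\fX\otimes\O_K/\varpi^n$ is cohomologically flat in degree $0$. By Artin's theorem \cite[\S8.3, Theorem 1]{BLR}, its Picard functor is an algebraic space locally of finite presentation. This is a scheme, because its reduction is one. The identity components form a quasi-compact formal group scheme $\fP$, topologically of finite type over $\O_K$ but not necessarily flat, with special fibre $\ul\Pic^0_{\ol X}$. Because of the section, it carries a universal line bundle.

\subsection{Lifting line bundles from the reduction}
\begin{Lemma}\label{l:units}
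The map $\O^\times(X)\tf\to\bOx(X)$ is surjective. If $X$ has a model satisfying $(*)$, then $\bOx(X)=K^\times/(1+\m)$.
\end{Lemma}
\begin{proof}
The obstruction to surjectivity lies in $H^1(X,\cU)$, so by \eqref{eq:galois} we may assume $(*)$. A section of $\cM$ is given by units $u_a$ on a finite affine cover, with $u_a/u_b\in\O_1^\times$. Rescale them so that $\max_a|u_a|_{\sup}=1$. Their reductions then glue to a non-zero function on $\ol X$, which must be a constant in $k^\times$. So the section comes from $K^\times$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:proper}]
By Lemma~\ref{l:units} we have an exact sequence
\begin{equation}\label{eq:les}
0\to H^1(X,\cU)\to\Pic(X)\tf\to P(X)\to H^2(X,\cU).
\end{equation}
Thus $T(X)\subseteq H^2(X,\cU)$ is torsion-free. By \eqref{eq:galois}, it injects into $T(X_L)$ for every finite extension $L|K$. We start from an adapted model and extend $K$. This reduces us to showing that, for a model satisfying $(*)$, the image of $\Pl(\ol X)$ in $T(X)$ is finitely generated.

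The classes in $\Theta\otimes K^\times$ come from $\Pic(X)$. The N\'eron--Severi group of the proper scheme $\ol X$ is finitely generated \cite[Exp.~XIII, Th\'eor\`eme 5.1]{SGA6}. By Proposition~\ref{p:devissage}, it thus suffices to show that $\ul\Pic^0_{\ol X}(k)$ maps to zero in $T(X)$.

Let $\Sigma\subseteq\ul\Pic^0_{\ol X}(\ol k)$ be the subgroup of points that lift to $\fP(\O_L)$ for some finite $L|K$. It is Zariski closed, being the set of $\ol k$-points of the admissible closed formal subscheme of $\fP$ defined by the $\varpi$-power torsion. It contains all points of order $n$ prime to $p$, since these come from $\mu_n$-torsors, which lift. Such points are dense in the maximal semi-abelian quotient of the reduced Picard variety, so $\Sigma$ surjects onto this quotient. The unipotent radical is killed by some $p^a$. Hence $\Sigma$ contains $p^a\,\ul\Pic^0_{\ol X}(\ol k)$. Every element of $\ul\Pic^0_{\ol X}(k)$ therefore vanishes in some $T(X_L)$, and so in $T(X)$.

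Now consider a perfectoid cover. By Proposition~\ref{p:recall}.4 and Lemma~\ref{l:units}, the sequence \eqref{eq:les} is also exact for $X_\infty$, and $P(X_\infty)=\varinjlim P(X_i)$. Let $P_1\subseteq P_2\subseteq P(X_\infty)$ be the images of $\varinjlim\Pic(X_i)\tf$ and of $\Pic(X_\infty)\tf$. The snake lemma gives $\ker\phi=\ker\psi$ and an exact sequence $0\to\coker\psi\to\coker\phi\to P_2/P_1\to0$. Here $P(X_\infty)/P_1=\varinjlim T(X_i)$, and $P_2$ is the kernel of the map to $H^2(X_\infty,\cU)$. This gives the remaining assertions.
\end{proof}

\begin{Remark}
Little is lost by inverting $p$. If $\Char K=p$, then $p$ is already invertible on $\Pic(X_\infty)$. If $\Char K=0$, then $p$ is invertible on the cone of $\varinjlim R\Gamma(X_i,\O^\times)\to R\Gamma(X_\infty,\O^\times)$, by the Kummer sequence and \cite[Proposition 14.9]{Sch}. So the cokernel of $\varinjlim\Pic(X_i)\to\Pic(X_\infty)$ injects into $\coker\phi$. If $\O(X_\infty)=K$, the kernel equals $\ker\phi$.
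\end{Remark}

\subsection{Perfections}
Let $\Char K=p$. The missing ingredient for Theorem~\ref{t:perf} is the following.

\begin{Proposition}\label{p:psi}
The map $\psi:H^1(X,\cU)\to H^1(X^\perf,\O_1^\times)$ is surjective.
\end{Proposition}
\begin{proof}
By \eqref{eq:galois}, we may assume that $X$ has a model $\fX$ satisfying $(*)$. Fix a finite affine cover of $\fX$. Let $C^\bullet\subseteq C^\bullet_\infty$ be the \v Cech complexes of $\O$ on $X$ and on $X^\perf$, with their supremum norms. The $p$-th power map $F$ is bijective on $C_\infty^\bullet$ and satisfies $|Fv|=|v|^p$, and $\bigcup_nF^{-n}C^\bullet$ is dense. We write $d$ for the additive and $\delta$ for the multiplicative \v Cech differential. For $|v|<1$ we have $|\delta(1+v)-1-dv|\le|v|^2$. Below, the constants implicit in $O(\cdot)$ depend only on choices made once and for all.

As $H^1(X,\O)$ is finite dimensional, $dC^0$ is closed. Let $v\mapsto v(e)\in K$ be evaluation at the section, on a fixed member of the cover that contains it. By the open mapping theorem, $|v-v(e)|\le c|dv|$ on $C^0$ for some $c$. Applying this to $F^nv$ shows that we can take $c=1$. By density,
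\begin{equation}\label{eq:est}
|v-v(e)|\le|dv|\qquad\text{for all }v\in C^0_\infty.
\end{equation}
In particular, $dC^0_\infty$ is closed as well.

\emph{Step 1: a family of cocycles.} Embed an affine neighbourhood of the identity of $\fP$ into $\Spf\O_K\langle z_1,\dots,z_s\rangle$, sending the identity to $0$. Choose finitely many $f_i$ in its ideal that generate this ideal after inverting $\varpi$. Let $Z$ be the reduced generic fibre. It is smooth, because it is open in a reduced rigid group over a perfect field. Let $b$ be its dimension.

By the implicit function theorem, there is $z(x)\in\varpi\O_K\langle x_1,\dots,x_b\rangle^s$ with $z(0)=0$ and values in $Z$, such that every point of $Z(K)$ near $0$ is of the form $z(x)$ with $|x|=O(|z(x)|)$. In suitable coordinates near $0$, the space $Z$ is cut out by some of the coordinates. By the Nullstellensatz, a power of each of these lies in the ideal generated by the $f_i$. Hence there is $m\geq1$ such that
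\begin{equation}\label{eq:loj}
\dist(z,Z(K))^m=O(\max_i|f_i(z)|)\qquad\text{for all $z\in\O_K^s$ near }0.
\end{equation}

The map $z(x)$ defines a line bundle on $\fX\times\Spf\O_K\langle x\rangle$. It is trivial modulo $\varpi$, hence on each member of the cover, and it is trivial at $x=0$. So it has a cocycle $g(x)$ which is a power series with coefficients in the unit ball of $C^1$ and satisfies $g(0)=1$. Let $l:K^b\to C^1$ be its linear term. For $x\in\O_K^b$ we have
\[|l(x)|\le|x|,\qquad|g(x)-1-l(x)|\le|x|^2.\]
The subspaces $E:=l(K^b)+dC^0$ and $E_\infty:=l(K^b)+dC_\infty^0$ are closed. Put $N:=2m+1$.

\emph{Step 2: approximate cocycles on $X$.} We claim that for all small $\epsilon\in\Gamma$ and all $h\in C^1$,
\begin{equation}\label{eq:approx}
|h|\le\epsilon\ \text{ and }\ |\delta(1+h)-1|\le\epsilon^N\quad\Longrightarrow\quad\dist(h,E)=O(\epsilon^2).
\end{equation}
Let $a\in K$ with $|a|=\epsilon$. Then $1+h$ defines a line bundle on $\fX\otimes\O_K/a^N$ that is trivial modulo $a$. The corresponding point of $\fP$ is represented by some $z\in\O_K^s$ with $|z|\le\epsilon$ and $|f_i(z)|\le\epsilon^N$. By \eqref{eq:loj}, there is $x$ with $|x|=O(\epsilon)$ and $z\equiv z(x)\bmod a^2$. Hence
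\[1+h\equiv g(x)\,\delta u\mod a^2\]
for a $0$-cochain $u$ of units on $\fX$, which we normalise by $u(e)=1$. We have $|du|=|\delta u-1|=O(\epsilon)$, so $|u-1|=O(\epsilon)$ by \eqref{eq:est}. Thus $h=l(x)+d(u-1)+O(\epsilon^2)$, as claimed.

\emph{Step 3: $F$ is bijective on $E_\infty$.} Let $x\in\O_K^b$ and let $t\in\m$ be small. Applying \eqref{eq:approx} to the cocycle $g(tx)^p=1+t^pF(l(x))+O(|t|^{2p})$ gives $\dist(F(l(x)),E)=O(|t|^p)$. Letting $t\to0$, we get $F(l(x))\in E$. So $F$ preserves $E_\infty$. It is bijective on $dC^0_\infty$, hence injective on the finite dimensional space $E_\infty/dC^0_\infty$. As $K$ is perfect, it is bijective on this quotient, and thus on $E_\infty$.

\emph{Step 4: cocycles on $X^\perf$.} By Proposition~\ref{p:recall}.2, any class in $H^1(X^\perf,\O_1^\times)$ is represented by a cocycle $1+h\in C^1_\infty$ with $|h|<1$. After raising it to a $p$-power, we may assume that $|h|\le\epsilon$ with $\epsilon\in\Gamma$ as small as we like. Choose $h'$ with $|h-h'|\le\epsilon^N$ such that $h'^q\in C^1$ for some $q=p^n$. Then $h'^q$ satisfies the assumptions of \eqref{eq:approx} for $\epsilon^q$. So $\dist(h'^q,E)\le c\epsilon^{2q}$, where $c\ge1$ is independent of $h$ and $q$. We take $q$-th roots. By Step 3, this gives $\dist(h,E_\infty)\le c\epsilon^2$.

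The open mapping theorem for $K^b\oplus C_\infty^0\to E_\infty$ now gives $h=l(x_0)+dv_0+O(\epsilon^2)$ with $|x_0|,|v_0|=O(\epsilon)$. In other words,
\[1+h=g(x_0)\,\delta(1+v_0)\,(1+h_1)\]
for a cocycle $1+h_1$ with $|h_1|=O(\epsilon^2)$. For small $\epsilon$ we can iterate this. We obtain null sequences $(x_j)$ and $(v_j)$ with $1+h=\prod_jg(x_j)\cdot\delta\big(\prod_j(1+v_j)\big)$. The first product converges in $C^1$, so it is an $\O_1^\times$-cocycle on $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:perf}]
The sheaf $\O^\times\tf$ does not change when we pass to $X_{\mathrm{red}}$, so we may assume that $X$ is reduced. In the Frobenius tower, the transition maps act as multiplication by $p$ on the cohomology of $\O^\times$, $\cU$ and $\bOx$. Part (1) therefore follows from Theorem~\ref{t:proper} and Proposition~\ref{p:psi}.

For part (2), we use the \v Cech complexes $C^\bullet\subseteq C_\infty^\bullet$ of the given cover. Suppose that $L$ is trivial on $X^\perf$. By Proposition~\ref{p:recall}, after replacing $L$ by a $p$-power it has a cocycle $g\in C^1$. Write $g=\delta u$ for a unit $u\in C^0_\infty$. Choose $u'$ with $|u/u'-1|\le\epsilon<1$ and $u'^q\in C^0$. Then $g^q/\delta(u'^q)$ is a cocycle for $L^q$ as required.

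Conversely, the condition implies that $L$ has cocycles $g_j$ on $X^\perf$ with $g_j\to1$. In particular, its class lies in $H^1(X^\perf,\O_1^\times)\subseteq\Pic(X^\perf)$. By \eqref{eq:galois}, we may assume that $X$ is geometrically connected with a $K$-point $e$. Then \eqref{eq:est} holds for the given cover, with the same proof. Write $g_j/g_{j+1}=\delta u_j$ with $u_j(e)=1$. We have $|u_j-1|\le|du_j|\le|u_j|\,|\delta u_j-1|$, which forces $u_j\to1$. Hence $g_1=\delta(\prod_ju_j)$.
\end{proof}

\section{Picard functors}
In this section $K$ is algebraically closed, and $K'$ denotes a complete algebraically closed extension with residue field $k'$.

\subsection{Preparation: stalks}
\begin{Lemma}\label{l:stalk}
Let $Z$ be a qcqs rigid or perfectoid space over $K$. The stalk of $\ul P_Z$ at a geometric point $\Spa(K',K'^+)$ is $P(Z_{K'})$. More precisely, $H^1_v(Z\times\Spa(R,R^+),\bOx)$ is independent of $R^+$, and takes cofiltered limits of affinoid perfectoid spaces $\Spa(R,R^+)$ to colimits.
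\end{Lemma}
\begin{proof}
For affinoid perfectoid $Z$, both properties hold for $H^0$ and $H^1$ by Proposition~\ref{p:recall}. In general, choose a $v$-hypercover of $Z$ by affinoid perfectoid spaces. The exact sequence $0\to E_2^{1,0}\to H^1\to E_2^{0,1}\to E_2^{2,0}$ only involves $H^0$ and $H^1$ of its terms.
\end{proof}

\begin{Lemma}\label{l:Glog}
Let $X$ be connected, reduced and proper. For every sufficiently fine model, $G^{\log}$ is an extension of $B^\diamondsuit\tf$ by $\Theta\otimes\bOx$. Its stalk $G^{\log}(K')$ at $\Spa(K',K'^+)$ is independent of $K'^+$. This group is divisible, and its torsion subgroup is independent of $K'$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{l:unif}, there is a surjection $Y\to X$ from an affinoid with a strictly semistable model. The Berkovich space of $Y$ retracts onto a finite simplicial complex \cite[Theorem 5.2]{Ber}. Since \'etale $\Z$-torsors are locally trivial in the analytic topology, $H^1(Y,\Z)$ is finitely generated. By descent, so is $H^1(X,\Z)$. For a sufficiently fine model, the injections
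\[\Theta=H^1_{\mathrm{Zar}}(\ol X,\Z)\hookrightarrow H^1_\et(\ol X,\Z)\hookrightarrow H^1_\et(X,\Z)\]
are therefore bijective. By \cite[Theorem 1]{Gei}, the middle term is the cocharacter group of the maximal torus of $G$. So $G$ is an extension of $B$ by the product of $\Theta\otimes\G_m$ with a smooth unipotent group. The latter is killed by a power of $p$. Evaluating on the strictly henselian valuation rings $k'^+:=K'^+/\m K'^+$ gives the first statement. The others follow, since $B(k'^+)=B(k')$ and the stalk of $\bOx$ is $K'^\times/(1+\m_{K'})$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:functor}}
\begin{proof}
(1) Take a model that is fine enough for Theorem~\ref{t:adapted} and Lemma~\ref{l:Glog}. Define $\Lambda'$ and $N'$ by the exact sequence
\[0\to\Lambda'\to G^{\log}(K')\to P(X_{K'})\to N'\to0.\]
For $K'=K$ we write $\Lambda$ and $N=:\NS^{\log}(X)$. All these modules are finitely generated, by Theorem~\ref{t:adapted}, Proposition~\ref{p:devissage} over $K'$, and finite generation of $\NS(\ol X_{k'})$. We will show that $\Lambda\to\Lambda'$ and $N\to N'$ are bijective. By finite generation, this can be checked modulo each $n$ prime to $p$.

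By Lemma~\ref{l:units}, the sequence $1\to\mu_n\to\bOx\xrightarrow{n}\bOx\to1$ gives
\begin{equation}\label{eq:kummer}
P(X_{K'})[n]=H^1(X_{K'},\mu_n),\qquad N'/n=P(X_{K'})/n\hookrightarrow H^2(X_{K'},\mu_n).
\end{equation}
By base change for coefficients prime to $p$ \cite[Corollary 16.10]{Sch}, the sheafification of $S\mapsto H^j(X\times S,\mu_n)$ is the constant sheaf with value $H^j(X,\mu_n)$. In particular, $N/n\to N'/n$ is injective.

To see that it is surjective, let $\alpha\in P(X_{K'})$. The space $\Spa(K')$ is a cofiltered limit of rational opens in perfectoid balls over $K$, as in the proof of \cite[Theorem 2.18]{Heu}. By Lemma~\ref{l:stalk}, the class $\alpha$ comes from $X\times S$ for one such open $S$, which we may take to be connected. Specialising at a $K$-point of $S$ gives a class in $P(X)$. It has the same image in $H^2(X,\mu_n)$ as $\alpha$, because $S$ is connected. Thus $N=N'$.

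Let $P^0\subseteq P(X)$ and $P'^0\subseteq P(X_{K'})$ be the images of $G^{\log}(K)$ and $G^{\log}(K')$. By \eqref{eq:kummer} and $N=N'$, we have $P^0[n]=P'^0[n]$. Since $G^{\log}(K')$ is divisible, $\Lambda'/n$ is the cokernel of $G^{\log}(K')[n]\to P'^0[n]$. By Lemma~\ref{l:Glog}, it is independent of $K'$. Thus $\Lambda=\Lambda'$.

It follows that the natural map
\[\big(G^{\log}\oplus\ul{P(X)}\big)\big/\ul{G^{\log}(K)}\to\ul P_X\]
is bijective on all stalks, hence an isomorphism. This gives the exact sequence.

(2) By Lemma~\ref{l:stalk} and Proposition~\ref{p:recall}.4 over $K'$, the map $\varinjlim\ul P_{X_i}\to\ul P_{X_\infty}=R^1f_*\bOx$ is bijective on stalks. This gives the exact sequence.

For the last statement, we show that $H^j(X_\infty\times\Spa(R,R^+),\O)=0$ for $j=1,2$. Let $C^\bullet$ be the complex of Banach spaces that computes $R\Gamma(X_\infty,\O)$ from a hypercover by finite disjoint unions of affinoid perfectoid opens. The group in question is $H^j(C^\bullet\widehat\otimes_KR)$. Any cocycle is a cocycle of $C^\bullet\widehat\otimes_KR'$ for a closed subspace $R'\subseteq R$ of countable type. After choosing a Schauder basis of $R'$, it is a null sequence of cocycles in $C^j$. As $H^j(C^\bullet)=0$, the open mapping theorem lifts it to a null sequence in $C^{j-1}$.
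\end{proof}

\begin{Remark}\label{r:rank}
Since $G^{\log}(K)$ is divisible and $T(X)$ is finitely generated, $T(X)$ is a quotient of $\NS^{\log}(X)$. By \eqref{eq:kummer}, its rank is at most $\dim H^2(X,\mu_\ell)$ for every prime $\ell\ne p$. This also bounds the rank of the cokernel in Theorem~\ref{t:perf}.
\end{Remark}

\section{Examples and counterexamples}
We continue to assume that $K$ is algebraically closed.

\subsection{Abeloid varieties of arbitrary reduction}
Let $A$ be an abeloid variety over $K$. Then $\wt A\sim\varprojlim_{[p]}A$ is a perfectoid cover \cite{BGH}. For good reduction, the following is \cite[Theorem 4.1]{Heu}.

\begin{Proposition}\label{p:abeloid}
For every adapted model of $A$, we have $\Pic(\wt A)=\Pl(\ol A)\tf$.
\end{Proposition}
\begin{proof}
By \cite[Proposition 4.2]{Heu} and the criterion in \cite[Theorem 3.1]{Heu}, we have $H^j(\wt A,\cU)=0$ for $j=1,2$. By \cite[Corollary 4.6]{Heu}, $p$ is invertible on $\Pic(\wt A)$. These statements hold for any reduction. Theorem~\ref{t:main} thus gives $\Pic(\wt A)=\varinjlim_{[p]^*}P(A)$.

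It remains to see that $[p]^*$ is bijective on $P(A)=\Pl(\ol A)\tf$. It acts as $p$ on $\Pic^0(A)$ and as $p^2$ on $\NS(A)$. It acts as $p^2$ on each $H^2(A,\mu_n)$, hence on $\NS^{\log}(A)$ by \eqref{eq:kummer}, and hence on $T(A)$ by Remark~\ref{r:rank}. So $([p]^*-p)([p]^*-p^2)^2=0$ on the $\Z\tf$-module $P(A)$, and $[p]^*$ is invertible.
\end{proof}

\subsection{The log structure cannot be dropped}
Let $\Char K=0$ and let $E=\G_m/q^\Z$ be a Tate curve. Here $H^1(E,\O)=H^1(E,\Z)\otimes K$ and $H^2(E,\O)=0$. So \eqref{eq:les} and Proposition~\ref{p:abeloid} give an exact sequence
\[0\to\big(K^\times/(1+\m)q^{\Z}\big)\tf\to\Pic(\wt E)\to\Z\tf\to0.\]
For a prime $\ell\ne p$, the group $\Pic(\wt E)[\ell]$ therefore has order $\ell^2$. On the other hand, let $\ol E$ be any reduction of $E$. Then $\Pic(\ol E)[\ell]=H^1_\et(\ol E,\mu_\ell)$ injects into $H^1(E,\mu_\ell)$, and hence into the corresponding group for a finer semistable model. That group has order $\ell$. So $\Pic(\wt E)$ is not isomorphic to $\varinjlim\Pic(\ol X_i)\tf$ for any choice of reductions of the tower.

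\subsection{Not every model is adapted}
Let $E$ be an elliptic curve of good reduction. By Lemma~\ref{l:sst}, the module $P(E)$ is $\Pic(E_0)\tf$, where $E_0$ is the smooth special fibre. It is not finitely generated. Now take a non-minimal Weierstrass model whose special fibre $\ol E$ is a cuspidal cubic. Then $\Theta=0$ and $\Pic^0(\ol E)=k$ is killed by $p$. By Proposition~\ref{p:devissage}, the module $\Pl(\ol E)\tf$ is finitely generated, so this model is not adapted.

\end{document}
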